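# A short proof of $H^2$ ill-posedness and shock formation for 3D ideal compressible MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of An, Chen and Yin on 3D ideal compressible magnetohydrodynamics (MHD) states that smooth, compactly supported data, arbitrarily small in $H^2$, can form a shock at which the $H^1$ norm is infinite. We give a short proof. We prescribe the inverse density of the fast characteristics at the shock time, construct the wave by a Cauchy–Kovalevskaya argument, and control the rest of space by one energy estimate. Only the fast eigenvalue is used. We also reprove their planar shock formation theorem, with all seven waves present, without computing any interaction coefficient. Finally, we show that data small in $H^2$ can have arbitrarily short lifespan.

## 1. Introduction

Ideal MHD describes a compressible, perfectly conducting fluid. Such a fluid carries fast and slow magnetosonic waves, Alfvén waves and an entropy wave. For propagation along the magnetic field, two pairs of speeds coincide. John's blow-up theorem for strictly hyperbolic systems [8] therefore does not apply directly.

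An, Chen and Yin [3] treated this degenerate case under planar symmetry. They computed 299 interaction coefficients and followed the waves through five characteristic strips. After a further estimate on the derivative of the inverse density, they used the planar shock, in the manner of Lindblad [11], to obtain their main result on $H^2$ ill-posedness. This paper proves both results without those three ingredients.

### 1.1. Main theorems

The equations are

$$
\begin{cases}
\partial_t\varrho+\nabla\cdot(\varrho u)=0,\\
\varrho(\partial_t+u\cdot\nabla)u+\nabla p+\mu_0H\times\operatorname{rot}H=0,\\
\partial_tH-\operatorname{rot}(u\times H)=0,\qquad \nabla\cdot H=0,\\
(\partial_t+u\cdot\nabla)S=0,
\end{cases}\tag{1.1}
$$

where $p=Ae^S\varrho^\gamma$, with $A,\mu_0>0$ and $\gamma>1$. Put $c=\sqrt{\partial_\varrho p}$ and $c_0=\sqrt{A\gamma}$. Fix any constant $\kappa$, possibly zero, such that

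$$\mu_0\kappa^2<c_0^2.\tag{1.2}$$

We write points of space as $(x,y)\in\mathbb R\times\mathbb R^2$ and set $\Psi=(u,\varrho-1,H-\kappa e_1,S)$.

For planar solutions with $H_1=\kappa$, the remaining unknowns $\Phi=(u,\varrho-1,H_2,H_3,S)$ satisfy

$$\partial_t\Phi+\mathbf A(\Phi)\partial_x\Phi=0.\tag{1.3}$$

Let $\lambda_1>\lambda_2\ge\dots\ge\lambda_7$ be the eigenvalues of $\mathbf A$, and let $r_i$ be the eigenvectors of [3], recalled in Section 2.2. They satisfy $b:=-d\lambda_1(r_1)|_{\Phi=0}>0$. Write $\partial_x\Phi=\sum w_ir_i$. If $X_i(z,t)$ is the $i$-th characteristic issuing from $z$, its inverse density is $\rho_i=\partial_zX_i$, and we put $v_i=\rho_iw_i$.

**Theorem 1.1 (Shock formation for MHD).** *Fix $K\ge1$ and let $\theta>0$ be sufficiently small. Suppose that $\Phi_0'=\sum w_i^0r_i(\Phi_0)$, where the $w_i^0$ are smooth and supported in a compact interval $I$ of length at most $K$, and that*

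$$\max w_1^0=\theta,\qquad |w_1^0|+|\Phi_0|\le K\theta,\qquad |w_i^0|\le K\theta^2\quad(i\ne1).$$

*Then the smooth solution of (1.3) has lifespan $T^*=(1+O(\theta))/(b\theta)$, and the following hold for $t<T^*$.*

*i) Along the first characteristics,*

$$\rho_1(z,t)=(1+O(\theta))\Big(1-bt\big(w_1^0(z)+O(\theta^2)\big)\Big).\tag{1.4}$$

*There is $z_0\in I$, with $w_1^0(z_0)=\theta+O(\theta^2)$, along whose characteristic $\rho_1\to0$, $w_1\to\infty$ and $|\partial_x\Phi|\to\infty$ as $t\to T^*$.*

*ii) For $i\neq1$, we have $w_i=O(\theta^2)$ and $\rho_i=1+O(\theta)$.*

*iii) We have $\Phi=O(\theta)$, and $\rho_i=O(1)$, $v_i=O(\theta)$ for all $i$.*

This is [3, Theorem 1.2], with the normalization of $w_1^0$ used in its proof. The main result, [3, Theorem 1.3], is contained in the next statement.

**Theorem 1.2 ($H^2$ ill-posedness for MHD).** *For every $\eta>0$ there are data $\Psi_0\in C_c^\infty(\mathbb R^3)$, with $\nabla\cdot H=0$ and $\|\Psi_0\|_{H^2}\le\eta$, whose maximal solution $\Psi\in C^\infty([0,T^*)\times\mathbb R^3)$ has $T^*<\infty$.*

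*The solution is bounded and extends continuously to $t=T^*$. The extension is smooth except at one point $P$, where a shock forms: the inverse density of the fast characteristic surfaces vanishes there. For every neighborhood $\Omega$ of $P$,*

$$\|\partial_xu_1(T^*)\|_{L^2(\Omega)}=\|\partial_x\varrho(T^*)\|_{L^2(\Omega)}=\infty.$$

**Remark.** The statement in [3] includes smoothness on all of $\mathbb R^3$ before the shock, although the argument there follows only the planar part of the solution. We prove the statement on the whole space.

The lifespan in Theorem 1.2 is long, and [3, Theorem 1.3] does not assert that it is short. The following complement rules out any lower bound for the lifespan in terms of the $H^2$ norm.

**Theorem 1.3 (Short lifespan).** *For every $\eta>0$ there are data $\Psi_0\in C_c^\infty(\mathbb R^3)$ with $H\equiv\kappa e_1$, $\|\Psi_0\|_{H^2}\le\eta$, and lifespan at most $\eta$. On a domain of determinacy, the solution is a planar wave that forms a shock at a time $T\le\eta$. The $L^2$ norms of $\partial_xu_1$ and $\partial_x\varrho$ on the slices of this domain tend to infinity as $t\to T$.*

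In Theorem 1.3 we do not claim that this shock is the earliest singularity in the whole space.

**Theorem 1.4 (Euler equations).** *Theorems 1.2 and 1.3 hold for the 3D compressible Euler equations. The data may have non-trivial entropy and vorticity.*

### 1.2. Difficulties and strategies

- **Degenerate eigenvectors.** Four of the $r_i$ vanish when $H_2=H_3=0$, so the interaction coefficients could be singular. However, the $r_i$ differ by an invertible smooth matrix from seven explicit vector fields whose span is closed under differentiation along one another. Hence all the coefficients are smooth.

- **Waves with nearly equal speeds.** Interactions among waves of size $\theta^2$ are harmless up to time $O(1/\theta)$, whatever their speeds. We only need each of these waves to cross the fast one transversally.

- **Blow-up of the $H^1$ norm.** The square of this norm behaves like $\int\rho^{-1}$, where $\rho$ is the inverse density. Since we prescribe $\rho$ at the shock time, we can choose it so that the integral diverges.

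- **Compact support.** Cutting off a plane wave might create an earlier singularity at its edge. We instead construct a wave that decays in $y$, and cut it off only where it is negligible.

### 1.3. Main steps in the proof

Theorem 1.1 is proved in Sections 2.2 and 3. The proof of Theorem 1.2 is independent of it and has three steps.

**Step 1 (Sections 4.1–4.2).** In characteristic coordinates, we construct a thin pulse close to a solution of Burgers' equation.

**Step 2 (Sections 4.3–4.4).** We cut off its data and show that the solution remains regular away from the pulse.

**Step 3 (Section 4.5).** We read off the initial $H^2$ norm and the final $H^1$ norm.

Sections 5 and 6 contain the proofs of Theorems 1.3 and 1.4.

### 1.4. Other related works

The wave decomposition and the transversality estimate in Section 3 are John's [8]. The equations of Section 4.1 are Alinhac's blow-up system [1], which he used to construct local singular solutions. We solve it with a majorant norm of the kind used by Gårding [7]. The scaling is that of short pulses [2], and the uniform energy estimate is the one for singular limits [9]. The logarithmic profile and the shape of the domain in Section 5 follow Lindblad [11].

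An, Chen and Yin treat two dimensions in [4], with a shorter check of the coefficients for that system. Shock formation at and near one-dimensional simple waves is studied by Anderson, Chaturvedi and Graham [5] and by Yin and Zhu [17]. For several dimensions, see Christodoulou [6], Speck [14], and Klainerman, Wang, Yang and Yu [10]. Those works treat broad classes of data, whereas Theorem 1.2 needs only examples. For the Euler equations, Wang [16] proves local well-posedness above $H^2$ under an additional assumption on the vorticity, and [18] obtains norm inflation at the endpoint.

## 2. Decomposition of waves

### 2.1. The fast wave

Add $u\,\nabla\cdot H$ to the left side of the induction equation. Then $(\nabla\cdot H)/\varrho$ is constant along particle paths, so solutions with divergence-free data are unchanged. The system becomes

$$\partial_t\Psi+A_1(\Psi)\partial_x\Psi+A'(\Psi)\cdot\partial_y\Psi=0,\qquad A'=(A_2,A_3).\tag{2.1}$$

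Its coefficients are analytic. It has a smooth symmetrizer $\Sigma(\Psi)$, given in the variables $(p,u,H,S)$ by $\operatorname{diag}\big((\varrho c^2)^{-1},\varrho,\mu_0,1\big)$. We use two standard facts about symmetrizable systems [12, Chapter 2].

**(L)** Smooth data that are locally constant outside a compact set have a unique maximal smooth solution, with finite speed of propagation. It continues as long as its gradient is bounded and its values stay in a compact set of admissible states.

**(U)** Two smooth solutions that agree on the base of a spacetime region agree throughout it, provided that $\nu_0+\sum\nu_jA_j$ has nonnegative eigenvalues on the lateral boundary. Here $\nu$ is the outward conormal, and the matrices are evaluated on one of the two solutions. This is the $L^2$ estimate for their difference.

At $\Psi=0$, the eigenvalues of $A_1$ are $\pm c_0$, together with $\pm\sqrt{\mu_0}\,\kappa$ and $0$, each counted twice. By (1.2), the largest eigenvalue $\lambda(\Psi,\zeta)$ of

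$$M(\Psi,\zeta)=A_1(\Psi)+\zeta\cdot A'(\Psi)$$

is simple near $(0,0)$. It is therefore analytic there. We may choose analytic left and right eigenvectors $l,r$ and an analytic matrix $Q$ with

$$lr=1,\qquad(\lambda-M)Q=1-rl.$$

Let $l_0,r_0$ be the eigenvectors at $(0,0)$. When $H=\kappa e_1$ we have $\lambda(\Psi,0)=u_1+c$. Also, $\lambda(0,\zeta)$ is even in $\zeta$, by rotation about the $x$-axis. Thus we can arrange that

$$r_0=\frac{2(c_0\partial_{u_1}+\partial_\varrho)}{(\gamma+1)c_0},\qquad d_\Psi\lambda(0,0)\,r_0=1,\qquad l_0A'(0)r_0=\partial_\zeta\lambda(0,0)=0.\tag{2.2}$$

### 2.2. Planar waves

Suppose first that $\kappa\ne0$. By the symmetry $H\mapsto-H$ we may take $\kappa>0$. Put $u'=(u_2,u_3)$, $h=(H_2,H_3)$ and $h^\perp=(-H_3,H_2)$. Define vector fields on the state space by

$$(E_1,\dots,E_7)=\big(\partial_{u_1},\ \partial_\varrho,\ \partial_S,\ h\cdot\partial_{u'},\ h^\perp\cdot\partial_{u'},\ h\cdot\partial_h,\ h^\perp\cdot\partial_h\big).$$

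Let $C_a=\kappa\sqrt{\mu_0/\varrho}$, and let $C_f>C_s$ be the positive roots of

$$(C^2-c^2)(C^2-C_a^2)=\mu_0\varrho^{-1}|h|^2C^2.$$

They are smooth near $\Phi=0$, and they equal $c$ and $C_a$ when $h=0$. The numbers $\lambda_i-u_1$ are $C_f,C_a,C_s,0,-C_s,-C_a,-C_f$. With

$$q(C)=\Big(\frac{C_a^2}{C^2}-1\Big)(CE_1+\varrho E_2)+\frac{C_a^2}{\kappa C}E_4-E_6,$$

the eigenvectors are

$$
\begin{gathered}
r_1=q(C_f),\qquad r_3=q(C_s),\qquad r_5=-q(-C_s),\qquad r_7=-q(-C_f),\\
r_2=-\tfrac{C_a}{\kappa}E_5+E_7,\qquad r_6=-\tfrac{C_a}{\kappa}E_5-E_7,\qquad r_4=E_3-\tfrac\varrho\gamma E_2.
\end{gathered}
$$

At $\Phi=0$, the vector $r_1$ is a negative multiple of $r_0$, so $b>0$.

If $\kappa=0$, the eigenvalues are $u_1\pm C_f$ and $u_1$, the last with constant multiplicity five. There is then a smooth basis of eigenvectors. Any such basis with $b>0$ will do.

**Lemma 2.1 (Structure of the equations).** *Near $\Phi=0$ there are smooth functions $\Gamma^i_{jk}$ such that $dr_k(r_j)=\sum_i\Gamma^i_{jk}r_i$.*

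*Proof.* This is clear for $\kappa=0$. For $\kappa>0$, the matrix expressing the $r_i$ in terms of the $E_a$ is smooth, and it is invertible at $\Phi=0$. Indeed, $C_s=C_a$ there, so its rows $3,5$ give $E_4,E_6$, and its rows $2,6$ give $E_5,E_7$. Rows $1,7,4$ then give $E_1,E_2,E_3$, because $C_f\neq C_a$.

Each $dE_a(E_{a'})$ is zero or one of the fields $\pm E_1,\dots,\pm E_7$. By the product rule, $dr_k(r_j)$ is a smooth combination of the $E_a$, and hence of the $r_i$. ∎

The lemma contains the boundedness of the coefficients in [3, Theorem 1.1]. Differentiating (1.3) and substituting $\partial_x\Phi=\sum w_ir_i$ leads to John's system

$$\partial_tw_i+\partial_x(\lambda_iw_i)=G_i:=\sum_{j,k}(\lambda_j-\lambda_k)\Gamma^i_{jk}w_jw_k.\tag{2.3}$$

To include states where the $r_i$ are dependent, we define $w$ by solving (2.3) along characteristics. The difference $e=\partial_x\Phi-\sum w_ir_i$ then satisfies

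$$\partial_te+\partial_x(\mathbf Ae)=-\sum_k w_k\,dr_k\big((\lambda_k-\mathbf A)e\big).$$

This system is linear and symmetrizable, with zero data, so $e=0$.

## 3. Proof of shock formation (Theorem 1.1)

Let $T^*$ be the maximal time of existence of $(\Phi,w)$. We argue by continuity on $t<\min\{T^*,2/(b\theta)\}$. Assume that $\Phi$ stays in the neighborhood of Lemma 2.1 and that

$$|w_i|\le2K\theta^2\qquad(i\ne1).\tag{3.1}$$

No $G_i$ contains $w_1^2$. Therefore, for every $i$,

$$\partial_x\lambda_i=O(|w_1|+\theta^2),\qquad G_i=O\big(\theta^2(|w_1|+\theta^2)\big).\tag{3.2}$$

Along an $i$-th characteristic,

$$\dot\rho_i=\rho_i\,\partial_x\lambda_i,\qquad\dot w_i=G_i-w_i\,\partial_x\lambda_i,\qquad\dot v_i=\rho_iG_i.\tag{3.3}$$

**Step 1. The fast wave.** Along a first characteristic, $\dot\Phi=\sum_k(\lambda_1-\lambda_k)w_kr_k=O(\theta^2)$. Hence $\Phi=O(\theta)$, and

$$\dot v_1=O(\theta^2|v_1|+\theta^4\rho_1),\qquad\dot\rho_1=(-b+O(\theta))v_1+O(\theta^2)\rho_1.$$

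Grönwall's inequality gives $|v_1|+\theta^2\rho_1\le C(|w_1^0(z)|+\theta^2)$. Consequently

$$v_1=w_1^0(z)+O\big(\theta|w_1^0(z)|+\theta^3\big).\tag{3.4}$$

The equation for $\rho_1$ has integrating factor $1+O(\theta)$, and (1.4) follows. For $z\notin I$ we obtain $\rho_1=1+O(\theta)$ and $w_1=O(\theta^3)$.

**Step 2. The other waves.** Follow an $i$-th characteristic with $i\neq1$. The label $z$ of the first characteristic through the moving point satisfies $\dot z=(\lambda_i-\lambda_1)/\rho_1<0$, and $\lambda_1-\lambda_i$ is bounded below. Separating the times with $z\in I$ from the others, we get

$$\int|w_1|\,dt\le\int_{z\in I}\frac{|v_1|}{\lambda_1-\lambda_i}\,|dz|+C\theta^3t=O(\theta).$$

By (3.2) and (3.3), $w_i=w_i^0+O(\theta^3)$ and $\rho_i=1+O(\theta)$. This improves (3.1) and proves ii) and iii).

**Step 3. The shock.** Since $\rho_1>0$ while the solution is smooth, (1.4) at a maximum point of $w_1^0$ gives $b\theta T^*\le1+O(\theta)$. By (L), $w_1$ must be unbounded as $t\to T^*$.

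Since $\dot\rho_1$ is bounded, $\rho_1$ extends continuously to $t=T^*$. Since $v_1$ is bounded, $\rho_1(z_0,T^*)=0$ for some $z_0\in I$. Now (1.4) gives $bT^*(w_1^0(z_0)+O(\theta^2))=1$. Together with $w_1^0(z_0)\le\theta$ and the upper bound for $T^*$, this yields the stated values of $T^*$ and $w_1^0(z_0)$. Finally, (3.4) shows that $w_1=v_1/\rho_1\to\infty$, and (3.1) shows that $|\partial_x\Phi|\to\infty$. ∎

## 4. Proof of $H^2$ ill-posedness (Theorem 1.2)

Fix $f\in C_c^\infty(-1,1)$ with $|f'|\le1$, such that $f'(z)=-1$ exactly when $z=0$. For $\delta>0$, put

$$g(y)=\exp(-|y/\delta|^4).$$

The parameter $\epsilon>0$ will be small depending on $\delta$. Constants may depend on $\delta$ but not on $\epsilon$. In this section, a bound $O(\cdot)$ on a function is uniform and also holds for each of its derivatives.

### 4.1. Characteristic coordinates

Denote the physical variables by bars, and set

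$$\Psi=\epsilon U(t,x,y),\qquad t=\epsilon\bar t-1,\quad x=\bar x-c_0\bar t,\quad y=\epsilon\bar y.$$

The data are now given at $t=-1$, and the shock will form at $t=0$. System (2.1) becomes

$$\mathcal P(U):=U_t+A'(\epsilon U)\cdot U_y+\epsilon^{-1}\big(A_1(\epsilon U)-c_0\big)U_x=0,\tag{4.1}$$

and norms transform by

$$\|\partial_{\bar x}^j\partial_{\bar y}^\alpha\Psi\|_{L^2}=\epsilon^{|\alpha|}\|\partial_x^j\partial_y^\alpha U\|_{L^2}.\tag{4.2}$$

We seek a solution in the form $U(t,X(t,z,y),y)=V(t,z,y)$. Put $D=\partial_t+A'(\epsilon V)\cdot\partial_y$, and evaluate $M,\lambda,l,r,Q$ at $(\epsilon V,-\epsilon X_y)$. The chain rule gives

$$\epsilon X_z\,\mathcal P(U)=\epsilon X_z\,DV+(M-c_0-\epsilon X_t)V_z.$$

Since $(\lambda-M)Q=1-rl$, the right side vanishes if

$$\epsilon X_t=\lambda-c_0,\qquad l\,DV=0,\tag{4.3}$$

and if, for some scalar functions $v$ and $\rho$,

$$V_z=Z:=vr+\epsilon\rho\,Q\,DV,\qquad X_z=\rho.\tag{4.4}$$

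The first equation in (4.3) says that the level sets of $z$ are fast characteristic surfaces. Their inverse density is $\rho$.

### 4.2. Construction of the pulse

**Proposition 4.1.** *For small $\epsilon$, equations (4.3)–(4.4) have a smooth solution on $|t|\le\frac32$, $z\ge-6$, $y\in\mathbb R^2$, such that*

$$(V,X)=W^0+O(\epsilon),\qquad W^0:=\big(g(y)f(z)\,r_0,\ z+(1+t)g(y)f(z)\big).$$

*Moreover, $(V,X)=(0,z)$ for $z\ge1$, and $\rho=1+gf'$ exactly at $t=0$.*

We use the abstract Cauchy–Kovalevskaya theorem of Nirenberg and Nishida [13], in the following form.

**(N)** Let $\mathcal B_R$, $2\le R\le4$, be a decreasing scale of Banach spaces whose norms increase with $R$. Suppose that, for all $R'<R$, the map $F$ is continuous from $\mathbb R\times\{\|w\|_R<1\}$ to $\mathcal B_{R'}$ and satisfies

$$\|F(s,w)-F(s,\tilde w)\|_{R'}\le\frac{C\|w-\tilde w\|_R}{R-R'},\qquad\|F(s,0)\|_{R'}\le\frac C{4-R'}.$$

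Then there is $a_0>0$, depending only on $C$, such that $w'=F(s,w)$, $w(0)=0$ has a unique solution that is $C^1$ in $\mathcal B_R$, with $\|w\|_R<1$, for $|s|<a_0(4-R)$ and each $R$.

*Proof of Proposition 4.1.*

**Step 1. A Banach algebra.** For power series $F=\sum t^kF_k(y)$ with smooth coefficients, define

$$|F|_n=\max_{|\alpha|=n}\sup_y|\partial_{t,y}^\alpha F(0,y)|,\qquad\|F\|_R=\sum_{n\ge0}\frac{R^n}{n!}|F|_n.$$

Let $\mathcal B_R$ be the Banach space where this norm is finite. The norm bounds $|F|$ on $|t|\le R$. The function $g$ is entire and bounded on every strip $|\operatorname{Im}y|\le C$, so Cauchy's estimates give $g\in\mathcal B_R$ for every $R$.

In this proof, $\nabla=\nabla_{t,y}$, and $\partial$ denotes any of its components. We have

$$
\begin{gathered}
\|FG\|_R\le\|F\|_R\|G\|_R,\qquad\|\partial F\|_{R'}\le\frac{\|F\|_R}{R-R'},\\
\Big\|\int_0^tF\Big\|_R\le R\|F\|_R,\qquad\Big\|\int_0^tF\,\partial G\Big\|_R\le\|F\|_R\|G\|_R.
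\end{gathered}\tag{4.5}
$$

The first bound is Leibniz' rule. The second follows from $nR'^{\,n-1}\le R^n/(R-R')$, and the third from $|\int_0^tF|_n\le|F|_{n-1}$. For the fourth,

$$\Big|\int_0^tF\,\partial G\Big|_n\le\sum_k\binom{n-1}k|F|_k|G|_{n-k}\le\sum_k\binom nk|F|_k|G|_{n-k}.$$

**Step 2. A linear problem in $t$.** Under (4.4), the $z$-derivatives of the equations (4.3) are

$$
\begin{gathered}
\rho_t=d_\Psi\lambda\,Z-\partial_\zeta\lambda\cdot\rho_y,\\
l\,DZ+\epsilon\,l\,(dA'\,Z)\cdot V_y+\epsilon\,(d_\Psi l\,Z-\partial_\zeta l\cdot\rho_y)\,DV=0.
\end{gathered}\tag{4.6}
$$

Fix $z$, and regard $N=(V,\nabla V,X_y)$ as a given element of a fixed large ball in $\mathcal B_R$, where $2\le R\le4$. Then (4.6) is a linear system for $(v,\rho)$. We impose

$$(v,\rho)=(gf',\,1+gf')\quad\text{at }t=0.$$

Each of $\lambda,l,r,Q,A'$, and each of their derivatives, is an analytic function of $\epsilon N$. Separate off their values at zero and use (2.2). The system becomes

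$$v=gf'+\epsilon\int_0^tL_1(v,\rho),\qquad\rho-\int_0^tv=1+gf'+\epsilon\int_0^tL_2(v,\rho).\tag{4.7}$$

Here each $L_j$ is a finite sum of terms $a\omega$ and $a\,\partial(a'\omega)$, with $\omega\in\{v,\rho\}$. The factors $a,a'$ are power series in $N$ that converge absolutely on our ball, with bounds uniform in small $\epsilon$.

By (4.5), the operators $\int_0^tL_j$ are uniformly bounded on $\mathcal B_R$ and depend analytically on $N$. The triangular operator on the left of (4.7) has a bounded inverse. A Neumann series therefore gives a unique solution, within $C\epsilon$ of $\big(gf',\,1+(1+t)gf'\big)$. Thus

$$(Z,\rho)=\partial_zW^0+\epsilon\,\mathcal H(z,N).$$

The map $\mathcal H$ takes values in $\mathcal B_R$. It is analytic in $N$, affine in $f'(z)$, and bounded uniformly in $\epsilon$, $z$ and $R$. By Cauchy's estimates, each of its derivatives in $(z,N)$ is uniformly bounded on a smaller ball.

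**Step 3. Evolution in $z$.** With this choice of $(v,\rho)$, system (4.4) for $W=(V,X)$ reads $\partial_z(W-W^0)=\epsilon\mathcal H$. Take as unknown

$$w=\big(W-W^0,\ \nabla(W-W^0)\big),$$

of which $N$ is an affine function, and solve

$$\partial_zw=\epsilon\,(\mathcal H,\nabla\mathcal H),\qquad w|_{z=1}=0.\tag{4.8}$$

By (4.5), the hypotheses of (N) hold in the variable $s=\epsilon(z-1)$, with $C$ independent of $\epsilon$. We obtain a solution with $\|w\|_3<1$ for $|z-1|<a_0/\epsilon$. For small $\epsilon$ this range contains $[-6,2]$. By (4.8), the second component of $w$ is indeed the gradient of the first.

Differentiate (4.8) repeatedly in $z$, decreasing the radius slightly each time. This gives $\|\partial_z^kw\|_2\le C_k\epsilon$ on $[-6,2]$ for all $k\ge0$, which proves the smoothness and the $O(\epsilon)$ bound.

When $f'=0$ and $N=0$, the linear problem has the solution $(v,\rho)=(0,1)$. By uniqueness, $(V,X)=(0,z)$ on $1\le z\le2$, and we extend by this formula to $z>2$. In particular, (4.3) holds at $z=1$. By (4.6), it holds for every $z$. ∎

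The proposition gives $\rho_t=gf'+O(\epsilon)$. Integrating from $t=0$, we find

$$\rho\ge1-|1+t|-C\epsilon|t|\ge|t|/4\qquad\text{for }-\tfrac32\le t\le0.$$

At $t=0$, the function $\rho=1+gf'$ vanishes only at $(z,y)=(0,0)$, and

$$\rho(0,z,y)\le C(z^2+|y|^4).\tag{4.9}$$

Hence $X$ is strictly increasing in $z$. The formula $U^\sharp(t,X,y)=V$ defines a continuous function on $-\frac32\le t\le0$, $x\ge-5$. It is a smooth solution of (4.1) except at the point $P=(X(0,0,0),0)$ at time $t=0$. Moreover,

$$
\begin{aligned}
&U^\sharp=0&&\text{for }x\ge1,\\
&U^\sharp=O(\epsilon)&&\text{for }x\le-2\text{ or }|y|\ge\Lambda:=\epsilon^{-1/4},\\
&U^\sharp=g(y)f(x)r_0+O(\epsilon)&&\text{for }t=-1.
\end{aligned}\tag{4.10}
$$

The last two lines hold because $X=z+O(\epsilon)$ in those regions.

### 4.3. Initial data

In the rescaled variables, particles move with $\dot x\le-c_0/(2\epsilon)$. A particle path traced backward from $t=-1$ therefore reaches $\{x\ge1\}$ within time $C\epsilon<\frac12$. Since $(\nabla\cdot H)/\varrho$ is constant along it, $U^\sharp(-1)$ satisfies the divergence constraint.

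Thus its magnetic components $(B_1,B')$ obey $\partial_xB_1+\epsilon\,\partial_y\cdot B'=0$. Setting $\beta=\int_x^1B'\,dx$, we have

$$(B_1,B')=(\epsilon\,\partial_y\cdot\beta,\ -\partial_x\beta).\tag{4.11}$$

Also $\beta=O(\epsilon)$, since $r_0$ has no magnetic components.

Choose a cutoff $\chi(x,y)=O(1)$ that equals $1$ on $\{x\ge-4,\ |y|\le3\Lambda\}$ and is supported in $\{x>-5,\ |y|<4\Lambda\}$. Define $U_0$ by multiplying the non-magnetic components of $U^\sharp(-1)$ by $\chi$, and by replacing $\beta$ with $\chi\beta$ in (4.11). Then $U_0\in C_c^\infty$ satisfies the constraint. Its support has volume $O(\Lambda^2)$, so (4.10) and the decay of $g$ give

$$\|U_0-gfr_0\|_{H^k}\le C_k\,\epsilon\Lambda=C_k\,\epsilon^{3/4}.\tag{4.12}$$

### 4.4. Estimate away from the pulse

Let $U$ be the smooth solution of (4.1) with $U(-1)=U_0$. We work on its interval of existence within $[-1,0)$.

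First, $U=U^\sharp$ in the region

$$x\ge X(t,-3,y),\qquad|y|\le3\Lambda-C_0(t+1),$$

where $C_0$ is a large constant. Indeed, on the rear boundary the matrix in (U) is $\epsilon^{-1}(\lambda-M)$. Its eigenvalues are nonnegative because $\lambda$ is the largest eigenvalue of $M$. On the other boundary the matrix is $C_0+A'\cdot y/|y|$.

Choose a cutoff $\psi(x,y)=O(1)$, with values in $[0,1]$, that equals $1$ on $\{x\ge-2,\ |y|\le\Lambda\}$ and is supported in $\{x>-\frac52,\ |y|<2\Lambda\}$. Its support lies inside the region above, so

$$U=\psi U^\sharp+\tilde U,\qquad\tilde U:=(1-\psi)U.$$

The residual $F=\mathcal P(\tilde U)$ vanishes wherever $\psi$ is locally $0$ or $1$, and also for $x>1$. Hence it is supported in a set of volume $O(\Lambda^2)$. On that set we already know $\tilde U$: by (4.10), $\tilde U=(1-\psi)U^\sharp=O(\epsilon)$, and so $F=O(1)$. For every spatial multi-index $\alpha$, it follows that

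$$\int|\partial^\alpha F|\,|\partial^\alpha\tilde U|\le C_\alpha\,\epsilon\Lambda^2=C_\alpha\,\epsilon^{1/2}.$$

Define

$$\mathcal E_k=\sum_{|\alpha|\le k}\int\big\langle\Sigma(\epsilon\tilde U)\partial^\alpha\tilde U,\partial^\alpha\tilde U\big\rangle.$$

The factor $\epsilon^{-1}$ in (4.1) causes no loss in the energy estimate. The coefficients appear there only after differentiation, and they depend on $\epsilon\tilde U$. Likewise, the equation gives $|\partial_t\Sigma(\epsilon\tilde U)|\le C(|\nabla_{x,y}\tilde U|+\epsilon)$. The usual Moser commutator estimates therefore yield, as long as $\mathcal E_3\le1$,

$$\frac d{dt}\mathcal E_k\le C_k\big(\|\nabla_{x,y}\tilde U\|_{L^\infty}+\epsilon\big)\mathcal E_k+C_k\epsilon^{1/2}\le C_k'\big(\mathcal E_k+\epsilon^{1/2}\big).$$

By (4.12) and the decay of $g$, we have $\mathcal E_k(-1)\le C_k\epsilon^{3/2}$. Grönwall's inequality with $k=3$ closes the assumption $\mathcal E_3\le1$. It then bounds every $\mathcal E_k$.

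Thus $U$ is bounded, and its gradient is bounded on $[-1,t]$ for each $t<0$. By (L), the solution exists on $[-1,0)\times\mathbb R^3$. The energy bounds and the equation show that $\tilde U$ extends smoothly to $t=0$. Hence $U$ extends continuously to $t=0$, and smoothly away from $P$.

### 4.5. Ill-posedness mechanism

We have $V_z=gf'r_0+O(\epsilon)$. By (2.2), the $u_1$ and $\varrho$ components of $V_z$ are bounded away from zero near $(z,y)=(0,0)$. Since $U_x=V_z/\rho$ and $dx=\rho\,dz$, estimate (4.9) gives, for either component and some $d>0$,

$$\int_\Omega|U_x(0)|^2\,dx\,dy\gtrsim\int_{|y|<d}\int_{|z|<|y|^2}\frac{dz\,dy}{z^2+|y|^4}\ge\int_{|y|<d}\frac{dy}{|y|^2}=\infty.$$

The physical lifespan is therefore exactly $T^*=1/\epsilon$, and the singularity is the one described in the theorem.

Finally, (4.2) and (4.12) give

$$\limsup_{\epsilon\to0}\|\Psi_0\|_{H^2(\mathbb R^3)}\le C\|f\|_{H^2(\mathbb R)}\|g\|_{L^2(\mathbb R^2)}=C'\delta,$$

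with $C'$ independent of $\delta$. Choosing first $\delta$ and then $\epsilon$ small completes the proof. ∎

**Remark 4.2.** We may add to $U_0$ any term $\epsilon G$, where $G\in C_c^\infty(\{x<-5\})$ is fixed and satisfies the constraint for all $\epsilon$. The proof is unchanged. In this way the data can carry entropy and vorticity.

## 5. Proof of short lifespan (Theorem 1.3)

For small $s$, let $\Theta(s)$ be the state with

$$u=\tfrac{2s}{\gamma+1}e_1,\qquad c=c_0+\tfrac{\gamma-1}{\gamma+1}s,\qquad H=\kappa e_1,\qquad S=0.$$

Along this curve $u_1-2c/(\gamma-1)$ is constant and $u_1+c=c_0+s$. For a small profile $f$, Riemann's simple wave

$$\Psi=\Theta(f(z)),\qquad x=z+t(c_0+f(z))\tag{5.1}$$

therefore solves (1.1) as long as $\rho=1+tf'(z)>0$.

**Step 1. The data.** Fix a small $T\le\eta$ and a function $\phi\in C_c^\infty(1,2)$ with $\phi\ge0$ and $\max\phi=1$. For large $n$, put

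$$f(x)=\frac1T\int_x^1\phi\Big(\frac{\log(1/\xi)}n\Big)\,d\xi,\qquad0\le x\le1.$$

Then $|f|\le e^{-n}/T$ and $-1/T\le f'\le0$. The function $f'$ is supported in $(e^{-2n},e^{-n})$ and equals $-1/T$ at some point $z_0$. Also,

$$\int_0^1|f''|^2x\,dx=\frac{\|\phi'\|_{L^2}^2}{nT^2}.$$

The convex domain $\mathcal O=\{|y|^2<x<1\}$ has cross-sections of area $\pi x$. Hence

$$\|\Theta(f)\|_{H^2(\mathcal O)}^2\le C\int_0^1\big(f^2+f'^2+f'^4+f''^2\big)x\,dx\longrightarrow0\qquad(n\to\infty).$$

A bounded Lipschitz domain has a single extension operator that is bounded on every $H^k$ [15, Chapter VI]. Apply it to $u_1$ and $\varrho-1$, and multiply by a fixed cutoff equal to $1$ on $\mathcal O$. For large $n$, this gives smooth, compactly supported data with $H\equiv\kappa e_1$ and $\|\Psi_0\|_{H^2}\le\eta$. Their density is positive by Sobolev embedding.

**Step 2. The domain of determinacy.** The states $\Theta(s)$ are invariant under rotations about the $x$-axis. So the largest eigenvalue $\lambda(\Theta,\zeta)$ of $M$ is even in $\zeta$. It is also smooth near $\zeta=0$ and grows at most linearly. Thus, for a fixed $C_1$ and all $\zeta$,

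$$\lambda(\Theta,\zeta)\le\lambda(\Theta,0)+C_1|\zeta|^2.$$

Put $\sigma=1-4C_1t$, let $C_0$ bound the speeds, and consider

$$\mathcal K=\{0\le t<T,\quad|y|^2\le\sigma z,\quad x\le1-C_0t\}.$$

Its base is $\overline{\mathcal O}$, and (U) holds on its flat face. On the curved face, the conormal $\rho\,d(|y|^2/\sigma-z)$ gives the matrix

$$\lambda(\Theta,0)+4C_1\rho\,|y|^2/\sigma^2-M(\Theta,-2\rho y/\sigma).$$

Its eigenvalues are nonnegative because $0<\rho\le1$. By (U), the smooth solution agrees with (5.1) in $\mathcal K$ for as long as it exists.

**Step 3. The shock.** For small $T$ and large $n$, every slice of $\mathcal K$ contains a fixed neighborhood of $(z,y)=(z_0,0)$. At that point $\partial_xu_1=\frac2{\gamma+1}f'/\rho\to-\infty$ as $t\to T$, so the lifespan is at most $T$.

Since $z_0$ minimizes $f'$, we have $1+Tf'(z)\le C(z-z_0)^2$. By Fatou's lemma, $\int f'^2\rho^{-1}\,dz\,dy\to\infty$ over this neighborhood. This is the claimed blow-up of the $L^2$ norms of $\partial_xu_1$ and $\partial_x\varrho$. ∎

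## 6. Proof for the 3D compressible Euler equations (Theorem 1.4)

The Euler system is analytic and symmetrizable. Its largest eigenvalue is simple and satisfies (2.2). Sections 4 and 5 therefore apply with the magnetic components deleted. Entropy and vorticity can be added by Remark 4.2 in the first construction, and by a small perturbation supported outside $\overline{\mathcal O}$ in the second. ∎
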